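# Deciding Football Score Sequences in Polynomial Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a football (soccer) tournament, every two teams meet once, a win gives three points, and a draw gives one point to each side. The complexity of deciding whether a list of numbers is the final table of such a tournament has been a long-standing open problem. Past research has established that the problem is tractable when a win gives two points, and NP-complete under the three-point rule when the schedule is an arbitrary graph.

We show that the problem is solvable in polynomial time, and that suitable results for all games can be constructed whenever they exist. The algorithm resembles a technique from the study of elections with incomplete preferences: guess a bounded amount of information, translate the rest into bounds on scores, and solve a polygamous matching problem. Here, the matching has to be iterated to a fixed point, and it yields a tournament in which some teams are still owed points. We prove that, for a suitable guess, all of these debts can be paid.

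## 1 Introduction

A round-robin tournament turns pairwise results into a ranking by giving every participant a score. Such scores are used in sports leagues, in experiments with paired comparisons, and in voting under the Copeland rule. A basic question about any point rule is which score vectors it can produce. Landau [13] answered it for tournaments without draws. Similar inequalities answer it when a win, a draw and a loss give 2, 1 and 0 points [1]. In both cases every game hands out the same number of points, so the question is one of network flow.

Football, however, uses the rule $(3,1,0)$, where a draw destroys a point. This creates arithmetic obstructions. With $n\ge 6$ teams, for instance, the vector $(n+1,n+1,n+1,n-1,\dots,n-1)$ is a possible table, while $(n+1,n+1,n-1,\dots,n-1)$ is not. Iványi asked for the complexity of recognizing the possible tables (see [10, 14]), and the question is listed among the open problems of the Egerváry Research Group [3].

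**Table 1.** Complexity of deciding whether a score vector can be realized.

| Points (win, draw, loss) | Arbitrary schedule | Single round robin |
|---|---|---|
| no draws | P [6] | P [13] |
| $(2,1,0)$ | P (network flow) | P [1] |
| $(3,1,0)$ | NP-c [14] | **P** [Thm. 3] |
| $(3,2,0)$ | NP-c (from [14]) | **P** [Cor. 11] |

We prove that the problem is solvable in polynomial time, with no restriction on the input. Table 1 places the result in context. The degree of our polynomial is a very large constant, so the contribution is a complexity classification and not a practical algorithm.

Our algorithm resembles the method by which Imber and Kimelfeld [9] decide whether a candidate can reach the top $k$ positions under plurality or veto. They enumerate a bounded set of candidates and a score. This leaves an interval of admissible scores for each candidate, and they test all intervals together by a *polygamous matching* in which every voter selects a candidate. We also enumerate a bounded set of teams and derive intervals for the others, and we let every loss select the team that inflicts it.

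Two difficulties arise. First, the number of losses of a team depends on its number of wins, so the input of the matching problem depends on its output. We resolve this by an iteration that is monotone in the majorization order. Second, the matching may let a team beat itself, or let two teams beat each other. We record these defects as *debts*. We show that debts can be paid except near the top of the table, and that the top can be handled by guessing and dynamic programming.

The closest earlier work is that of Iványi and Schoenfield [10], who give polynomial-time partial tests and exponential-time exact algorithms. Pirzada, Samee and Naikoo [15] give necessary conditions, as well as characterizations under restrictions. Pálvölgyi [14] proves NP-completeness when the set of games is part of the input. Deciding whether a team can still win an unfinished season is also NP-complete under the three-point rule [2, 11]. Among our tools, edge switches and the monotonicity behind the Gale–Ryser theorem [5] are classical. The fact that a locally balanced matching is least majorized is known in several forms [4, 8, 16], and we prove the variant that we need.

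## 2 Preliminaries

### 2.1 Outcomes and Scores

Let $V$ be a set of $n$ teams. An *outcome* specifies, for every two teams $a$ and $b$, whether $a$ beats $b$ (written $a\to b$), $b$ beats $a$, or they draw (written $a\sim b$). The *record* of a team $v$ consists of its numbers $w_v$, $\deg_v$ and $\ell_v$ of wins, draws and losses. Its *score* is
$$3w_v+\deg_v=n-1+2w_v-\ell_v .$$
A *realization* of a vector $s$ is an outcome where every $v$ has the score $s_v$. We assume that $0\le s_v\le 3(n-1)$. For a vector $f$ and a set $S$, we write $f(S)=\sum_{v\in S}f_v$.

The draws form the *draw graph* $H$, with open and closed neighborhoods $N(v)$ and $N[v]$. A team $v$ is *simplicial* if $N(v)$ is a clique. The words *arc* and *path* refer to the directed graph of wins.

For $S\subseteq V$, let $\beta(S)$ be the number of arcs that enter $S$, and let $\operatorname{cut}(S)$ be the number of draws with exactly one team in $S$. Define
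$$\sigma(S)=\operatorname{cut}(S)+2\beta(S).$$
An outcome is *irreducible* if $\sigma(S)\ge1$ whenever $\emptyset\ne S\ne V$. Equivalently, it becomes strongly connected when every draw is replaced with two opposite arcs.

### 2.2 Outcomes with Debts

Fix $s$. A *state* is an outcome together with integers $\lambda_v\ge0$, called *debts*, such that every team $v$ has the score $s_v-\lambda_v$ and
$$d_v:=\deg_v-2\lambda_v\ge0 .$$
A *debtor* is a team with $\lambda_v>0$. A realization is a state without debtors. Note that $d_v=s_v-3(w_v+\lambda_v)$, so $d_v\equiv s_v \pmod 3$.

Let $\delta(S)=3\binom{|S|}{2}+3|S|(n-|S|)-s(S)$, which depends only on $s$. If a state has $e$ draws inside $S$, then counting the points of $S$ gives $\delta(S)=e+2\operatorname{cut}(S)+3\beta(S)-\lambda(S)$. Therefore, every state satisfies
$$2\delta(S)=d(S)+3\sigma(S). \tag{1}$$
In particular, a change of state that preserves $d$ also preserves irreducibility. We say that *$g$ takes from $v$* if a change raises $d_g$ by three, lowers $d_v$ by three, and preserves the rest of $d$.

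**Observation 1.** *Suppose that $g$ takes from $v$ in an irreducible state. The new state is irreducible unless, before the change, some set $S$ with $g\in S$ and $v\notin S$ has $\beta(S)=0$ and $\operatorname{cut}(S)=1$. No such set exists if $v$ has a path to $g$, or if $v$ draws with two teams that have paths to $g$.*

*Proof.* By (1), $\sigma(S)$ falls only if $g\in S$ and $v\notin S$, and then it falls by one. If $g\in S$ and $\beta(S)=0$, then $S$ contains every team that has a path to $g$. ∎

### 2.3 Polygamous Matching

In *polygamous matching* [9, 12], every vertex on one side of a bipartite graph selects a neighbor, and every vertex on the other side must be selected a number of times that lies in a given interval. We also allow a vertex to select a prescribed number of distinct neighbors. Both versions are flow problems, solvable in polynomial time. Our first application is an instance of Hakimi's orientation theorem [6].

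**Lemma 2.** *Consider a state, a graph $H'$ on $V$, and integers $\lambda'_v\geq 0$. Suppose that $d'=\deg'-2\lambda'$ is nonnegative, is congruent to $d$ modulo 3, and satisfies $d'(V)=d(V)$. Define*
$$\beta'(S)=\beta(S)-\frac{d'(S)-d(S)}6-\frac{\operatorname{cut}'(S)-\operatorname{cut}(S)}2 .$$
*A state with the draw graph $H'$ and the debts $\lambda'$ exists if and only if $\beta'(S)\ge0$ for all $S$. It can be found in polynomial time, and every team $v$ has $\beta'(\{v\})$ losses in it.*

*Proof.* A team $v$ gets the required score exactly when it loses $b_v=(3(n-1)-s_v-2\deg'_v+\lambda'_v)/3$ games. This is an integer by the congruence. Let $e(S)$ be the number of pairs inside $S$ that are not edges of $H'$. Summing over $S$ and using (1), we get $b(S)-e(S)=\beta'(S)$. In particular, $b(V)=e(V)$.

Let every non-edge select one of its two teams as the loser. By Hall's theorem, we can have every $v$ selected exactly $b_v$ times if and only if $b(S)\ge e(S)$ for all $S$. ∎

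Suppose that $ab$ and $xy$ are disjoint draws, and that $ax$ and $by$ are not draws. A *switch* replaces the first two pairs with the last two in the draw graph. It raises $\operatorname{cut}(S)$ only if $S$ separates $\{a,b\}$ from $\{x,y\}$, and then by two. By Lemma 2, the switch yields a state whenever there is a path from $\{a,b\}$ to $\{x,y\}$ and a path in the opposite direction. It preserves all records and debts.

### 2.4 Additional Notation

We use the absolute constants
$$\rho=45\,R(9,24),\qquad \kappa=20(\rho+16)+2,\qquad r=3\kappa+26,\qquad M=r^2+4r,$$
where $R(9,24)$ is the Ramsey number. Define $\mu(S)=\frac13\bigl(2\delta(S)-\sum_{v\in S}(s_v \bmod 3)\bigr)$. This number depends only on $s$, and by (1), every state satisfies
$$\mu(S)=\sigma(S)+\sum_{v\in S}\lfloor d_v/3\rfloor. \tag{2}$$

Let $P$ be a largest set with $\mu(P)\le\kappa$. It exists since $\mu(\emptyset)=0$. We can find it by sorting: among the sets of a given size, $\mu$ is minimized by the teams with the largest values of $2s_v+(s_v\bmod 3)$. Put
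$$p=|P|,\qquad Q=V\setminus P,\qquad h=p+2\kappa+15,\qquad h'=h+10 .$$

A game between $P$ and $Q$ is an *upset* if the team from $P$ does not win it. By (2), every state has at most $\kappa$ upsets. Since $p-\kappa+r=h'+1$, the following holds in every state:
$$\text{if $v\in Q$ loses to at least $r$ teams of $Q$, then $\ell_v>h'$.} \tag{3}$$

A debtor $i$ is *shallow* if $\ell_i<h$. A team $j\in Q$ is a *guard* of $i$ if $s_j\ge s_i$ and at least one of the following holds:

- $\ell_j\ge h'$;
- $\lambda_j=0$ and $\ell_j\ge\ell_i+\lambda_i$.

A state is *guarded* if it is irreducible, and every shallow debtor belongs to $Q$ and has at least $M$ guards.

Finally, for vectors with the same sum, $z\preceq z'$ means that $z'$ *majorizes* $z$: for every $k$, the sum of the $k$ largest entries of $z$ is at most that of $z'$. For integer vectors, this holds if and only if $z$ is obtained from a permutation of $z'$ by repeatedly moving a unit from a larger entry to a smaller one [7].

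## 3 The Three-Point Rule

Our main result is the following.

**Theorem 3.** *Given a vector $s$, we can decide in polynomial time whether it has a realization, and construct one if it does.*

We derive the theorem from two lemmas.

**Lemma 4.** *There is a polynomial-time algorithm that finds a guarded state whenever $s$ has an irreducible realization.*

**Lemma 5.** *Given a guarded state, we can construct a realization of $s$ in polynomial time.*

*Proof of Theorem 3.* Consider a realization, and replace every draw with two opposite arcs. The strong components are linearly ordered, each of them is irreducible, and every team beats all teams in later components. If $q$ teams come after a component, then its teams have at least $3q$ points, while the later teams have at most $3(q-1)$. Hence, the components are intervals in the list of teams sorted by decreasing score.

For every interval of this list, subtract from its scores three times the number of later teams, and run the algorithms of Lemmas 4 and 5 on the resulting instance. Then use dynamic programming to partition the list into intervals for which a realization was found. By the above, such a partition exists if $s$ has a realization. Conversely, such a partition yields a realization, by letting earlier intervals beat later ones. ∎

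Sections 3.1–3.3 prove Lemma 4, and Sections 3.4 and 3.5 prove Lemma 5.

### 3.1 Teams with Few Draws

By (2), every team in $P$ has a bounded number of draws in every realization. To handle these teams, we use two exchange operations.

**Lemma 6.** *Let $i$ and $j$ be teams with $w_i>w_j$ in an outcome. Each of the following changes can be made in polynomial time without affecting the other records.*

*(a) If $\ell_i<\ell_j$, then $i$ can give $j$ one win in exchange for one loss.*

*(b) If $\ell_i\ge\ell_j+2$, then $i$ can give $j$ one win and two losses in exchange for three draws.*

*Proof.* Build a directed multigraph on the three results W, D and L. For every third team, add an edge from the result of $i$ against it to the result of $j$ against it. Add one more edge from the result of $i$ to the result of $j$ in their mutual game. Swapping the two results of an edge affects only the records of $i$ and $j$.

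The out-degree minus the in-degree of a node is the corresponding difference between the two records. Decompose the edges into cycles and routes that lead from nodes of positive difference to nodes of negative difference. In (a), either W is the only positive node or L is the only negative node, so some route leads from W to L. In (b), D is the only negative node, so one route leads from W to D and two lead from L to D. Swap the results along these routes. ∎

A list of records is *balanced* if, whenever $w_i-w_j\ge1$ and $\ell_i-\ell_j\ge2$, both inequalities are equalities.

**Lemma 7.** *Let $\Delta$ be fixed. Given balanced records with at most $\Delta$ draws each, we can find in polynomial time an outcome with these records, if one exists.*

*Proof.* Number the teams by decreasing score, breaking ties by increasing number of losses. We claim that
$$w_i\ge w_j-1\quad\text{and}\quad \ell_i\le\ell_j+1\qquad\text{for all } i<j. \tag{4}$$
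Indeed, $2w_i-\ell_i\ge2w_j-\ell_j$. So $w_j\ge w_i+2$ implies $\ell_j\ge\ell_i+4$, contradicting balance. If $\ell_i\ge\ell_j+2$, then $w_i>w_j$, and balance implies that the two scores are equal. This contradicts the tie breaking.

Write $[k]=\{1,\dots,k\}$. The records determine the numbers $\sigma([k])$ through (1). If the outcome exists, then some graph $H$ with the prescribed degrees satisfies $\operatorname{cut}_H([k])\le\sigma([k])$ for all $k$. Take such a graph with the least sum of these cuts.

Suppose that more than $2\Delta(\Delta+1)$ edges leave some $[k]$. Then two of them, $xy$ and $x'y'$ with $x,x'\le k$, satisfy $x'\notin N[x]$ and $y'\notin N[y]$. Replacing them with $xx'$ and $yy'$ lowers the cut of $[k]$ and raises the cut of no prefix, a contradiction. Hence, we can find a suitable $H$ by dynamic programming over $k$, storing the bounded set of edges that leave $[k]$.

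Decide every game outside $H$ in favor of the earlier team, and let $w'$ and $\ell'$ be the resulting wins and losses. By (1), we have $w'([k])\ge w([k])$ for all $k$, with equality for $k=n$. While $w'\ne w$, let $j$ be the first team with $w'_j<w_j$, and choose $i<j$ with $w'_i>w_i$. The numbers of draws are correct, so (4) gives $w'_i>w'_j$ and $\ell'_i<\ell'_j$. Apply Lemma 6(a). This preserves the prefix inequalities and lowers $\sum_v|w'_v-w_v|$. ∎

### 3.2 Matching Losses to Winners

For the teams in $Q$, we solve the following relaxed problem. The input consists of:

- a partition $Q=K\cup F$;
- a row sum and a column sum for every team in $K$;
- for every $v\in F$, an integer $c_v$ and an interval $J_v$ of nonnegative integers that are at least $c_v/2$.

All numbers are $O(n)$ in absolute value. A *matrix* is a 0/1 matrix indexed by $Q\times Q$ that is zero on $K\times K$ and has the prescribed sums on $K$. An entry 1 at $(a,b)$ stands for a win of $a$ over $b$. We allow ones on the diagonal of $F\times F$, as well as symmetric pairs of ones.

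For a vector $z$, let $\mathcal W(z)$ be the set of all $u\in\prod_{v\in F}J_v$ such that some matrix has the row sums $u$ and the column sums $z$ on $F$. Finding an element of $\mathcal W(z)$ and testing membership are polygamous matching problems. A *solution* is a vector $u$ with $u\in\mathcal W(2u-c)$.

**Lemma 8.** *If a solution exists, then we can find in polynomial time a solution $u$ with the following property. For every solution $u^*$ and every $S\subseteq F$ with $u(S)<u^*(S)$, there are $a\in S$ and $b\in F\setminus S$ such that*
$$u_a<u^*_a\qquad\text{and}\qquad 2u_a-c_a\ge 2u_b-c_b-2 .$$

*Proof.* We establish two facts.

*Fact A. If $z\preceq z'$, then $\mathcal W(z')\subseteq\mathcal W(z)$.* The columns of $F$ have no forbidden entries. So we can permute them, and we can move a 1 within some row from a fuller column to an emptier one.

Call $u\in\mathcal W(z)$ *optimal* if no vector of the form $u+e_a-e_b$ in $\mathcal W(z)$ has a smaller value of $\|2u-c\|^2$, where $e_a$ and $e_b$ are unit vectors. If $\mathcal W(z)\neq\emptyset$, then local search finds an optimal vector in polynomial time.

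*Fact B. If $u$ is optimal and $u'\in\mathcal W(z)$, then $2u-c\preceq2u'-c$.* View matrices for $u$ and $u'$ as bipartite graphs, and decompose their symmetric difference into alternating trails. This writes $u'-u$ as a sum of vectors $e_a-e_b$, each with $u_a<u'_a$, $u_b>u'_b$ and $u+e_a-e_b\in\mathcal W(z)$. Put $y=2u-c$. By optimality, each of these pairs satisfies
$$y_a\ge y_b-2. \tag{5}$$
Add the vectors $2(e_a-e_b)$ to $y$ one at a time. No coordinate both rises and falls, so (5) still holds for each pair when its turn comes. The new value $y_a+2$ is then at least both old values. Hence, every addition moves up in the majorization order.

Row sums and column sums have the same total, and this determines the sum of $2u^*-c$ for every solution $u^*$. Let $z^0$ be an integer vector with this sum whose entries differ by at most one. For $t=0,1,\dots$, compute an optimal $u^t\in\mathcal W(z^t)$ and put $z^{t+1}=2u^t-c$.

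Let $u^*$ be any solution, and let $z^*=2u^*-c$. We have $z^0\preceq z^*$. If $z^t\preceq z^*$, then $u^*\in\mathcal W(z^t)$ by Fact A, so $u^t$ exists and $z^{t+1}\preceq z^*$ by Fact B.

Similarly, $z^0\preceq z^1$. If $z^{t-1}\preceq z^t$, then $u^t\in\mathcal W(z^{t-1})$ by Fact A, so $z^t\preceq z^{t+1}$ by Fact B. Therefore,
$$z^0\preceq z^1\preceq\dots\preceq z^* .$$

The sum of squares grows at every iteration, unless $z^{t+1}$ is a permutation of $z^t$. Since $\|z^*\|^2\le n^3$, the latter happens for some $t\le n^3$. Then $u^t\in\mathcal W(z^t)=\mathcal W(z^{t+1})$, so $u=u^t$ is a solution.

Finally, $u^*\in\mathcal W(z^t)$. If $u(S)<u^*(S)$, then the decomposition of $u^*-u$ contains a pair with $a\in S$ and $b\notin S$, and this pair satisfies (5). ∎

### 3.3 Finding a Guarded State

*Proof of Lemma 4.* Among the irreducible realizations, choose $T^*$ to minimize the sum of the squared degrees in the draw graph induced by $P$. We mark its parameters with a star.

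The records of the restriction of $T^*$ to $P$ are balanced. Otherwise, Lemma 6(b) applies inside $P$ to teams $i$ and $j$, where $j$ has at least four more draws inside $P$ than $i$. The exchange preserves the scores and lowers the sum of squares. It also preserves irreducibility, for the following reason. If $S$ is as in Observation 1, with $i\in S$ and $j\notin S$, then $i$ has at most $|S\cap P|-1$ losses inside $P$, and $j$ has at least that many. This contradicts the assumption of Lemma 6(b).

**The guess.** The *level* of $v\in Q$ is $\min(\ell^*_v,h')$. Since $\ell^*_v\ge p-\kappa$, there are at most $r$ levels. In every level, call the $M$ teams with the highest scores *leaders*, breaking ties arbitrarily and taking all teams if there are fewer than $M$. Let $K\subseteq Q$ consist of:

- the leaders;
- the teams of $Q$ that take part in an upset;
- for every leader $v$, at most $r$ teams that beat $v$, chosen so that the number of losses of $v$ against $P\cup K$ is at least its level.

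The size of $K$ is bounded by a constant. Put $F=Q\setminus K$.

We guess $K$, the leaders and their levels, the upsets with their results, the games inside $K$, and the numbers of wins and losses of every team of $K$ against $F$. We also guess the records inside $P$. Once the upsets are known, the numbers of draws inside $P$ are known modulo 3, and by (2), their quotients by 3 sum to at most $\kappa$. So there are polynomially many guesses.

We try all guesses, each within the polynomial time bound of the procedure below, and test whether the output is a guarded state. It remains to analyze the correct guess.

**The construction.** Lemma 7, with $\Delta=3\kappa+2$, fills in the games inside $P$. The games between $P$ and $Q$ and the games inside $K$ are known.

For a non-leader $v\in Q$, let $t(v)$ be the highest level that contains $M$ leaders with scores at least $s_v$. It exists, and it is at least the level of $v$. For $v\in F$, put $c_v=s_v-(n-p-1)$, and let $J_v$ consist of the integers $x\ge0$ such that
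$$c_v/2\le x\le s_v/3,\qquad\text{and}\qquad p+2x-c_v\le t(v)\ \text{ if } t(v)<h'.$$
The row and column sums of a team in $K$ are its guessed numbers of wins and losses against $F$. The teams of $F$ lose to all of $P$, so their numbers of wins in $T^*$ form a solution $u^*$.

Compute $u$ by Lemma 8, along with a matrix for it. Decide the remaining games as follows. If exactly one of the entries $(a,b)$ and $(b,a)$ is 1, it determines the winner. Otherwise, the game is a draw. Every symmetric pair of ones adds a unit of debt to both teams, and every 1 on the diagonal adds a unit of debt to its team. Then
$$(w_v+\lambda_v,\ \ell_v+\lambda_v)=\begin{cases}(w^*_v,\ \ell^*_v)&\text{if } v\in P\cup K,\\ (u_v,\ p+2u_v-c_v)&\text{if } v\in F.\end{cases} \tag{6}$$
It follows that every $v$ has the score $s_v-\lambda_v$. Moreover, $d_v=d^*_v$ on $P\cup K$, and $d_v=s_v-3u_v\ge0$ on $F$. So we have a state.

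**Irreducibility.** Suppose that $\sigma(S)=0$ for a nonempty set $S\neq V$. Since $\sigma^*(S)\ge1$, Equation (1) gives $d(S)>d^*(S)$, and so $u(S\cap F)<u^*(S\cap F)$. Take $a\in S\cap F$ and $b\in F\setminus S$ from Lemma 8. Then $d_a\ge d^*_a+3\ge3$, and by (6),
$$\ell_a+\lambda_a\ge\ell_b+\lambda_b-2 .$$
However, every team of $S$ beats every team outside $S$. Hence $\ell_b\ge|S|$, and $\ell_a+\lambda_a=n-1-(w_a+\lambda_a)-d_a\le|S|-4$. This is a contradiction.

**Guards.** The teams of $P$ have no debts. A leader of level below $h'$ has the column sum zero, so it has no debt, and its number of losses is its level. A leader of level $h'$ has at least $h'$ losses in the guessed games.

So every shallow debtor $i$ is a non-leader in $Q$. If $t(i)<h'$, then $\ell_i+\lambda_i\le t(i)$, by (6) and the definitions of $t(i)$ and $J_i$. Whether or not $t(i)<h'$, the $M$ leaders of level $t(i)$ are therefore guards of $i$. ∎

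### 3.4 Removing Shallow Debts

We prove Lemma 5 by two rounds of local search. A *step* leads from one state to another. It changes the draw graph only inside a set of at most twelve teams, and it changes only the debts of these teams, each by at most six. The other games may be reoriented freely.

Records, irreducibility and guards depend only on the draw graph and the debts. By Lemma 2, we can enumerate all steps, up to reorientation, in polynomial time.

Two operations are used in both rounds.

- **Subdivision at $v$.** If $v\sim a$, $v\sim b$ and $a\to b$, replace these games with $a\to v\to b$ and $a\sim b$.
- **Triangle.** If three teams draw with each other, replace the three draws with a directed cycle.

In the first operation $v$, and in the second each of the three teams, trades two draws for a win and a loss, and so gains a point. No other record changes. If the gaining teams are debtors, then each of them pays off a unit of debt and $d$ is unchanged.

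Call a state *deep* if it is irreducible and every debtor $v$ satisfies
$$\lambda_v\le5\qquad\text{and}\qquad \ell_v\ge p+2\kappa+3\lambda_v .$$

**Lemma 9.** *Given a guarded state, we can construct a deep state in polynomial time.*

*Proof.* We take steps to guarded states as long as we can lexicographically lower the pair (total debt, total debt of the shallow debtors). This ends after polynomially many steps. Consider the final state.

Each operation below preserves irreducibility and does not raise $\ell_v+\lambda_v$ for any debtor $v$. It neither lowers the number of losses nor raises the debt of any team, with one exception, where that team ends with at least $h'$ losses. Hence, guards remain guards, no new shallow debtor appears, and the state stays guarded. Each operation also lowers the above pair, so none of them is applicable.

Subdivisions and triangles show that every debtor is simplicial, and that no three debtors draw with each other.

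Suppose that $\lambda_i\ge6$. Then $N(i)$ is a clique of at least twelve teams, at most one of which is a debtor. Choose three non-debtors in $N(i)$, let $i$ beat them, and turn their mutual draws into a cycle. This gives $i$ six points and preserves the other scores. The four teams still draw with a common fifth team, so irreducibility is preserved. We conclude that all debts are at most five.

It remains to show that there is no shallow debtor. Suppose that $i$ is one. We have two further operations, both of which preserve $d$. In both, $a$ and $a'$ are distinct teams in $N(i)$, and $j,j'\notin N[i]$.

- **Relocation.** Suppose that $\ell_j>h'$ and that $j$ draws with neither $a$ nor $a'$. Replace the draws $ia,ia'$ with $ja,ja'$, and move a unit of debt from $i$ to $j$.
- **Cancellation.** Suppose that $j\sim j'$, $j\not\sim a$ and $j'\not\sim a'$. Replace the draws $ia,ia',jj'$ with $ja,j'a'$, and lower $\lambda_i$ by one.

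Let $D=\{j\}$ in the first case and $D=\{j,j'\}$ in the second. The operation raises $\operatorname{cut}(S)$ only if $S$ separates $D$ from $\{i,a,a'\}$, and then by two. By Lemma 2, it is possible whenever there are paths in both directions between these two sets. The team $i$ gains a loss, the target $j$ of a relocation has one loss fewer, and all other records are unchanged.

Every guard $j$ of $i$ satisfies $\ell_j-\lambda_j\ge\ell_i+\lambda_i$. For a guard with $\ell_j\ge h'$, this holds since the debts are at most five. From $s_j\ge s_i$ we get $2w_j-\ell_j+\lambda_j\ge2w_i-\ell_i+\lambda_i$. Therefore,
$$w_j>w_i,\qquad \ell_j>\ell_i,\qquad \deg_j\le\deg_i-2 .$$
Let $I$ be the set of teams that beat $i$, and let $B$ be the set of teams that $i$ beats. We count the guards in $I$, $N(i)$ and $B$.

*Guards in $I$.* We have $|I\cap Q|\le\ell_i-(p-\kappa)<r$.

*Guards in $N(i)$.* Such a guard has more than $|B|$ wins, and none of them is inside the clique $N[i]$. So it beats a team of $I$. At most $\kappa$ guards beat a team of $P$. If some $x\in I\cap Q$ loses to $r$ guards from $N(i)$, then $\ell_x>h'$ by (3), and we can relocate to $x$ using two of these guards as $a$ and $a'$. Hence, $N(i)$ contains fewer than $\kappa+r^2$ guards.

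*Guards in $B$.* Such a guard $j$ beats at least two teams of $I\cup N(i)$. We claim that there are two teams $a\in N(i)$ such that $j\not\sim a$ and $j$ has a path to $\{i,a\}$. If $j$ beats a team of $I$, this follows from $\deg_j\le\deg_i-2$. Otherwise, take two teams of $N(i)$ that $j$ beats.

We also have $i\to j$. Since relocation and cancellation are not applicable, the guards in $B$ have at most $h'$ losses each, and no two of them draw. By (3), each loses to fewer than $r$ of the others. So there are fewer than $2r$ of them.

In total, $i$ has fewer than $r^2+4r=M$ guards, a contradiction. ∎

### 3.5 Removing Deep Debts

The next lemma, together with Lemma 9, proves Lemma 5.

**Lemma 10.** *Given a deep state, we can construct a realization of $s$ in polynomial time.*

*Proof.* An *island* is a connected component of the draw graph that is a clique of at least three teams. We take steps to deep states as long as we can lexicographically lower
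$$\Phi=\Bigl(\ \sum_v\lambda_v,\quad \sum_v d_v^2,\quad \text{number of islands},\quad \sum_{x\sim y}|\ell_x-\ell_y|\ \Bigr).$$
The entries are polynomially bounded nonnegative integers, so this takes polynomial time. We show that the final state has no debtors. As before, every debtor in it is simplicial, and no three debtors draw with each other.

**Claim 1.** *If there is an island $C$, then it contains all draws.*

Suppose not. We find a draw $xy$ outside $C$ with a path from $C$ to $\{x,y\}$ and a path from $\{x,y\}$ to $C$.

- If some teams cannot be reached from $C$, then no arc enters the set of these teams. By irreducibility, one of them, $x$, draws with a reachable team $y$. Moreover, $x$ beats all of $C$.
- The case where some teams cannot reach $C$ is symmetric.
- In the remaining case, every draw outside $C$ will do.

Choose distinct $a,b\in C$ that include the start of the first path and the end of the second. Switching $ab$ with $xy$ merges two components into one that is not a clique. This lowers $\Phi$, and the claim follows.

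Now suppose that there is a debtor $i$. Let $A$ be the set of teams that have a path to $i$, including $i$ itself. Put
$$Z=N[i],\qquad X=A\setminus Z .$$
Then $\beta(A)=0$, the set $Z$ is a clique, and $X$ contains every team that beats $i$.

For any single $x\in X$, we can *arrange* that $x\to i$: if $i\to x$, reverse the cycle formed by this arc and a shortest path from $x$ to $i$. This changes neither the draws, nor the records, nor reachability. The following claims hold for every choice of the debtor $i$.

**Claim 2.** *Every team $v$ satisfies $|N[v]\cap X|\le3$.*

We first show that a team $v$ that draws with three teams of $X$ is simplicial. Otherwise, $v$ is not a debtor, and some $a,b\in N(v)$ do not draw. Choose $x\in (N(v)\cap X)\setminus\{a,b\}$, and arrange that $x\to i$. Replace $x\to i$ and $x\sim v$ with $x\sim i$ and $x\to v$. This moves a point from $v$ to $i$. Then return the point to $v$ by a subdivision with $a$ and $b$.

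Overall, $i$ takes from $v$, and irreducibility is preserved by Observation 1. Both $\lambda_i$ and $\ell_i$ fall by one, and no other team has fewer losses. So the state stays deep while $\Phi$ falls, a contradiction.

Now suppose that $|N[v]\cap X|\ge4$. Then $v$ is simplicial. So every team of the clique $N[v]$ draws with three teams of $X$, and is simplicial too. Hence, $N[v]$ is an island. It does not contain $i$, since $i$ draws with no team of $X$. But $i$ has draws, contradicting Claim 1.

**Claim 3.** *Every $x\in X$ loses to at most five teams of $Z$.*

Suppose that $x$ loses to six. Then $x$ is not a debtor, as otherwise Claim 2 for the debtor $x$ would fail at $v=i$. Choose distinct $a_1,a_2,a_3,k\in N(i)$ that beat $x$, where $k$ is not a debtor. Arrange that $x\to i$, which does not reverse their arcs to $x$. Now set
$$x\sim a_1,\quad x\sim a_2,\quad x\sim a_3,\quad i\to x,\quad a_1\to k,\quad a_2\to k,\quad k\to i,\quad a_3\to i .$$
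The score of $i$ rises by one, and the other scores are unchanged. Only $x$ has fewer losses than before. Here $x$ takes from $k$, and $k\to x$, so Observation 1 applies. The state stays deep while $\Phi$ falls, a contradiction.

**Claim 4.** *Let $S\subseteq A$ satisfy $\beta(S)\le1$, and let $Y=S\cap X$. Then fewer than $\rho$ teams of $Y$ draw with a team outside $Y$.*

Suppose that there are $\rho$ such teams $x$, and give each a *partner* $y(x)\notin Y$ with $x\sim y(x)$. By Claim 3, every team of $Y$ loses to at most six teams outside $Y$.

Say that $x$ *excludes* another chosen team $x'$ if $x'\sim x$, or $x'\sim y(x)$, or $y(x')\to x$. By Claim 2, every team excludes at most $2+2+6\cdot3=22$ others. So the graph of exclusions is 45-colorable, and some $R(9,24)$ of the chosen teams have no exclusions among them. These teams do not draw with each other, their partners are distinct, and each of them beats the partners of all the others. Ramsey's theorem leaves two cases.

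*Case 1: nine of the partners draw with each other.* Among the nine corresponding teams, let $x_1$ be one at the least distance to $i$. Arrange that $x_1\to i$, which affects no game of the other eight. One of these eight, $g$, loses to four of the others, say $x_2,\dots,x_5$. Write $y_j=y(x_j)$, and set
$$\begin{gathered}x_1\sim i,\qquad x_j\to y_j\ \ (1\le j\le5),\qquad x_j\sim g\ \ (2\le j\le5),\\ g\sim y_2,\qquad g\sim y_4,\qquad y_1\to y_3\to y_5\to y_1 .\end{gathered}$$

The score of $i$ rises by one, and the other scores are unchanged. The value of $d$ rises by three at $i$ and by six at $g$. It falls by three at each of $y_1,y_3,y_5$. These three teams were not simplicial, so they are not debtors and we have a state.

To verify irreducibility, suppose that a nonempty set $U\ne V$ now has $\sigma(U)=0$. Then $d(U)$ has risen, so $U$ contains $g$ or $i$, and misses one of $y_1,y_3,y_5$. These three teams and $g$ all draw with $y_2$, so $g\notin U$. Hence $i\in U$, and $\sigma(U)$ was one before the change. But then $\beta(U)$ was zero, so $g\in A\subseteq U$, a contradiction.

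Only $i$ and $g$ have fewer losses than before, by one and four, respectively. If $g$ is a debtor, we also apply a subdivision at $g$ with $x_2$ and $x_3$. In total, $\lambda_g$ then falls by one and $\ell_g$ falls by three. So the state stays deep while $\Phi$ falls.

*Case 2: among 24 of the partners there are no draws.* At most one of them is in $Z$, so we can keep 23 teams whose partners are outside $S$. Each such partner $y$ draws with at most three teams of $Y$ and beats at most one. Hence, $\ell_y\ge|Y|-4$.

In a tournament without draws, at most 19 teams have fewer than ten wins. So four of the 23 teams each beat ten teams of $Y$. Every such team $x$ satisfies
$$\ell_x\le(|Y|-11)+6=|Y|-5 .$$

Take two of these four teams, $x$ and $x'$, with the partners $y$ and $y'$. Since $x\to y'$ and $x'\to y$, we can switch the draws $xy,x'y'$ to $xx',yy'$. Both $\ell_x$ and $\ell_{x'}$ are smaller than both $\ell_y$ and $\ell_{y'}$, so the switch lowers the last entry of $\Phi$.

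It remains to choose $x'$, given $x$, so that no island is created. Suppose that the new edge $xx'$ lies in an island. Then, before the switch, $N(x)\setminus\{y\}$ is nonempty, and every $z$ in it satisfies $N[z]\setminus N[x]=\{x'\}$. So this happens for at most one choice of $x'$. The same argument applies to $yy'$. We have three choices, so one of them lowers $\Phi$. This proves Claim 4.

Call $g\in X$ *inner* if no team of $N[g]$ draws with a team outside $X$. By Claim 4 with $S=A$, and by Claim 2, all but at most $3\rho$ teams of $X$ are inner.

**Claim 5.** *Every inner team $g$ satisfies $\ell_g\le p$.*

By Claim 2, every team of $N[g]$ has at most two draws. The team $g$ is not a debtor, as otherwise $N[g]$ would be an island without $i$.

Call a team *heavy* if it has at least 16 draws. Suppose that there are two arc-disjoint paths from heavy teams $v$ and $v'$ to $g$. We may assume that only the first team on each path is heavy. If $v\to v'$, we extend the second path backwards so that both paths start at $v$, and we proceed symmetrically if $v'\to v$. Thus, we may assume that $v=v'$ or $v\sim v'$.

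A team outside $X$ does not draw with $g$, and if it beats $g$, then it is in $Z$. By Claims 2 and 3, $g$ therefore beats at least eight teams of $N(v)$. Choose distinct $a_1,a_2,a_3\in N(v)\setminus N[g]$ such that $g\to a_3$, and such that $a_1=v'$ if $v'\ne v$. Replace the three draws $va_j$ with the draws $ga_j$, keeping all debts.

We check the condition of Lemma 2. Let $S$ contain exactly $t$ of the teams $a_j$.

- If $g\in S$ and $v\notin S$, then $\beta'(S)=\beta(S)+t-2$. At least one of the two paths enters $S$, and both do if $t=0$.
- If $v\in S$ and $g\notin S$, then $\beta'(S)=\beta(S)+2-t$. If $t=3$, then the arc $g\to a_3$ enters $S$.
- Otherwise, $\beta'(S)=\beta(S)$.

Since $d_v\ge16-10=6$, we obtain a state in which $g$ takes from $v$. It is irreducible by Observation 1. It is deep, since only $g$ has fewer losses. As $d_v\ge d_g+4$, the second entry of $\Phi$ falls, a contradiction.

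By Menger's theorem, some set $S$ contains $g$, contains no heavy team, and satisfies $\beta(S)\le1$. Since $\beta(A)=0$, we may intersect it with $A$ and assume that $S\subseteq A$.

We now bound $\mu(S)$ using (2). The set $Z$ is a clique, so $|S\cap Z|\le16$. By Claim 4, fewer than $\rho$ teams of $S\cap X$ have a draw that leaves $S\cap X$. Each team of these two kinds contributes at most 15 to $\operatorname{cut}(S)$ and at most 5 to the sum in (2). Every other team of $S$ has at most two draws, all inside $S$, and contributes nothing. Therefore,
$$\mu(S)\le20(\rho+16)+2=\kappa .$$
By the choice of $P$, we get $|S|\le p$. Hence $\ell_g\le(|S|-1)+\beta(S)\le p$, which proves the claim.

To finish, let $G$ be the set of inner teams in $Q$. Each of them has at most $p$ losses, and there are at most $\kappa$ upsets. So $G$ spans at most $\kappa$ arcs. It also spans at most $|G|$ draws. Thus $\binom{|G|}2-|G|\le\kappa$, which implies $|G|\le\kappa$. We conclude that
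$$\ell_i\le|X|\le p+\kappa+3\rho\le p+2\kappa .$$
This is impossible for a debtor in a deep state. Hence, the final state is a realization. ∎

## 4 Additional Point Rules

Reversing all results, in the way that Imber and Kimelfeld [9] reverse positional scoring rules, extends Theorem 3 to a second rule.

**Corollary 11.** *Suppose that a win, a draw and a loss give $a>b>c$ points, where $(a-b)/(b-c)\in\{2,1/2\}$. Then the score vectors of single round-robin tournaments can be recognized and realized in polynomial time.*

*Proof.* An affine change of the scores turns the rule into $(3,1,0)$ or $(3,2,0)$. An outcome has the scores $s_v$ under $(3,2,0)$ if and only if its reverse has the scores $3(n-1)-s_v$ under $(3,1,0)$. ∎

## 5 Concluding Remarks

We showed that the final tables of single round-robin football tournaments can be recognized in polynomial time, in contrast to the tables of arbitrary schedules. The completeness of the schedule is used twice. It makes the columns of the matching problem interchangeable, so that the iteration is monotone. It also supplies the games through which debts are paid.

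Our proof leaves several questions open: *(a)* whether there is an algorithm with a small exponent; *(b)* whether the result extends to leagues where every two teams meet twice; and *(c)* what the complexity is for other point rules, such as $(5,2,0)$.
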